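\documentclass[11pt,a4paper]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{calculation}{Calculation}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Enc}{Enc}
\DeclareMathOperator{\polylog}{polylog}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathrm E}

\title{Sound PCPs of proximity are long for every number of queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove exponential lower bounds on the length of $q$-query PCPs of proximity for every $q\geq 3$. For each such $q$ we give an explicit linear property for which every verifier whose rejection probability is within $\Omega(1/q)$ of the best possible needs a proof of length $2^{\Omega(n)}$. This was known for $q=3$ [Ben-Sasson, Harsha, Lachish and Matsliah, 2009], and it answers the question of [Dall'Agnol, Gur and Lachish, 2023] on lower bounds for $q>3$. As in the $3$-query result, verifiers are non-adaptive, have perfect completeness and read a binary proof.

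We also determine how much soundness a short proof can cost. Over an input alphabet of size $O(q^2)$ the loss can be $\Omega(\log q/q)$ for every subexponential length. Conversely, for every property, a proof whose length is quasilinear in the circuit size of the property loses only $O(\log q/q)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A {\em PCP of proximity} (PCPP) for a property $L\subseteq\Sigma^n$, as defined in \cite{BGHSV,DR}, is a randomized verifier that reads a few symbols of a word $x\in\Sigma^n$ and a few bits of an auxiliary proof $\pi\in\{0,1\}^\ell$. Every word of $L$ must have a proof that is always accepted. The {\em soundness} of the verifier at distance $\delta$ is its smallest rejection probability, over all words that are $\delta$-far from $L$ and all proofs, so a larger soundness is better. The {\em length} of the verifier is $\ell$. All verifiers in this paper are non-adaptive, and the number of queries counts the word and the proof together.

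Short PCPPs are known to exist. By \cite{BS,Dinur}, a property that is decided by a circuit of size $S$ has a verifier with a constant number of queries, constant soundness and length $S\polylog S$. Much less is known in the other direction. Counting shows that some properties need long proofs, but these properties have no small circuits either. The interesting question is whether a property that is easy to decide can need a long proof.

The main result of this kind is due to Ben-Sasson, Harsha, Lachish and Matsliah \cite{BHLM}. They showed that a $3$-query verifier with a short proof cannot match the soundness of one with a long proof, and that the best possible soundness requires exponential length. They call the difference between the two values the {\em soundness deficiency}. Their argument relies on the number three. A test that looks at the word has only two queries left for the proof, and constraints on two bits are very limited. With four queries, a test can read the word and also three proof bits, and constraints on three bits can express any computation.

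Superlinear lower bounds for every constant number of queries were later found for the related notion of relaxed locally decodable codes \cite{GL,DGL}. In view of this, Dall'Agnol, Gur and Lachish \cite[Open question 2]{DGL} asked whether rate lower bounds can be obtained for $q$-query PCPPs with $q>3$. The recent work \cite{GMWZ}, which constructs short PCPPs with very few queries, still refers to \cite{BHLM} for the known lower bounds.

We answer this question positively for every $q$, and find the order of magnitude of the largest possible deficiency.

\begin{theorem}[informal statement of the results]\label{thm:informal}
Fix $q\geq 3$.
\begin{enumerate}
\item There are explicit linear properties $L\subseteq\{0,1\}^n$ and constant distances $\delta$ for which the best soundness of a $q$-query verifier is arbitrarily close to $\frac12$, while every $q$-query verifier of length $2^{o(n)}$ has soundness at most $\frac12-\frac1{4q-6}+o(1)$.
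\item For explicit properties over an alphabet of size $O(q^2)$, the last bound improves to $\frac12-\Omega(\log q/q)$.
\item For every property over a fixed alphabet that has a circuit of size $S$, some $q$-query verifier of length $O(S\polylog S)$ has soundness within $O(\log q/q)$ of the best possible.
\end{enumerate}
\end{theorem}

For $q=3$ the first item is essentially the result of \cite{BHLM} for the binary alphabet. The lower bounds place no restriction on the acceptance predicates, the randomness or the running time of the verifier. They do use non-adaptivity, perfect completeness and the binary proof alphabet, and we do not know whether they hold without these. For binary words, a factor of $\log q$ remains between the first and the third item.

\subsection{Implications for rate lower bounds}

Our lower bounds apply only to verifiers whose soundness is close to the optimum. The third item shows that this cannot be avoided. Once we give up $O(\log q/q)$ of the soundness, quasilinear length always suffices. So below this range there is no lower bound of the form $S^{1+\Omega(1)}$ for any property, and in particular none like those known for relaxed locally decodable codes. Within a constant fraction of this range, the second item gives a lower bound that is exponential.

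The same results can be read as a trade-off between queries and length. For the properties of the first item, a soundness that needs length $2^{\Omega(n)}$ with $q$ queries is reached at polynomial length with $q+O(\log q)$ queries. Hence no general transformation can shorten PCPPs to subexponential length while keeping both their number of queries and their soundness, however large this number is.

\subsection{Methods used}

Following \cite{BHLM}, we call a test {\em inspective} if it reads at most two proof bits, and we play two attacks against each other. One attack adds noise to a word of the property and keeps its honest proof. The other builds a false proof that passes almost all inspective tests, which is possible when the proof is short.

What is needed for $q>3$ is a reason for the verifier to be inspective at all. We supply it by spreading every bit of a linear code over a block of $q-2$ positions, any one of which can change this bit. A test that reads three proof bits must leave out part of the block, and so it may miss the change. We also have to rule out a compensating gain from tests that read a single proof bit and more than one block. For this we use the fact that our noise is a lazy reversible Markov chain.

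The stronger bound comes from choosing the bit of a block to be a quadratic function with small Fourier coefficients. A test that reads the whole block needs to know just this one bit. For a test that misses even one position, the changed symbol looks like a fresh random symbol, and $b$ proof bits leave a probability of about $2^{-b}$ of overlooking it. Such a test thus loses about $b/q+2^{-b}$, which is $\Omega(\log q/q)$ for every $b$.

The false proof is found by region growing \cite{LR} in the implication graph of a $2$-CNF formula. Arguments of this type appear in \cite{KPRT,BHLM}, and we include the version that we need. The upper bound keeps from a long verifier only the distribution of its queries to the word. We reduce the support of this distribution to linear size by sampling, as in \cite{Newman,GS} and in the preparation of testers by Fischer, Lachish and Vasudev \cite{FLV}. The answers to these queries are then committed to by the expander encoding of \cite{ABNNR}, concatenated with the Hadamard code.

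\section{Preliminaries}\label{sec:prelim}

\subsection{Probabilistic tools}

\begin{lemma}[Hoeffding bound, \cite{Hoeffding}]\label{lem:hoeffding}
The average of $N$ independent random variables with values in $[0,1]$ is smaller than its expectation by $\gamma$ or more with probability at most $e^{-2\gamma^2N}$.
\end{lemma}

For $f:\F_2^k\to\mathbb R$ we write $\widehat f(a)=\E_u[f(u)(-1)^{\langle a,u\rangle}]$. We use Parseval's identity $\sum_a\widehat f(a)^2=\E[f^2]$, and the convolution formula
$$\E_u[f(u)f'(u+h)]=\sum_a\widehat f(a)\widehat{f'}(a)(-1)^{\langle a,h\rangle}.$$
The notation $\log$ refers to base $2$.

\subsection{Words and codes}

For a word $x$ and a set of positions $I$, we denote by $x_I$ the restriction of $x$ to $I$. The normalized Hamming distance is denoted by $\dist$. A word $x$ is {\em $\delta$-far} from $L$ if $\dist(x,c)\geq\delta$ for every $c\in L$. We always assume that $L$ is not empty and that $\delta$-far words exist.

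A linear code $C\subseteq\F_2^m$ is {\em $d$-wise uniform} if every $d$ coordinates of a uniformly random codeword are uniform and independent. This holds exactly when the dual code has distance more than $d$. Taking the duals of high-rate expander codes gives the following.

\begin{lemma}[\cite{SS}]\label{lem:codes}
For every $\epsilon>0$ there are $\alpha>0$ and, for infinitely many $m$, an explicit linear code $C\subseteq\F_2^m$ of dimension at most $\epsilon^2m$ that is $\lceil\alpha m\rceil$-wise uniform.
\end{lemma}

\subsection{PCPs of proximity}

\begin{definition}[tests and verifiers]
A {\em test} consists of a set $I\subseteq[n]$, a set $J\subseteq[\ell]$, and a predicate that accepts or rejects according to $(x_I,\pi_J)$. It is {\em inspective} if $|J|\leq 2$.

A {\em $q$-query verifier of length $\ell$} for $L\subseteq\Sigma^n$ is a distribution over tests with $|I|+|J|\leq q$, such that every $c\in L$ has an {\em honest proof} $\pi(c)\in\{0,1\}^\ell$ for which all tests in the support accept $(c,\pi(c))$.
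\end{definition}

\begin{definition}[soundness and deficiency]
The {\em soundness} of a verifier at distance $\delta$ is the minimum probability that it rejects $(x,\pi)$, over all $x$ that are $\delta$-far from $L$ and all $\pi$. We denote by $s_q(L,\delta,\ell)$ the supremum of the soundness over $q$-query verifiers of length at most $\ell$, and set $s_q(L,\delta)=\sup_\ell s_q(L,\delta,\ell)$. The {\em deficiency} at length $\ell$ is $s_q(L,\delta)-s_q(L,\delta,\ell)$.
\end{definition}

The next result is used only for the upper bound.

\begin{theorem}[\cite{Dinur}, building on \cite{BS}]\label{thm:dinur}
There is a constant $q_0$ such that, for every Boolean circuit of size $S$, the set of its satisfying assignments has a $q_0$-query verifier of length $O(S\polylog S)$ with soundness at least $\frac12$ at distance $\frac1{32}$.
\end{theorem}

\section{A lower bound for any number of queries}\label{sec:lower}

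We first define the properties. The parameter $\kappa$ controls the alphabet, and for this section the reader may think of $\kappa=0$.

\begin{definition}[block property]\label{def:block}
Let $q\geq 3$, $t=q-2$, $0<\epsilon<\frac12$, and let $\kappa\geq 0$ be an integer. Set $\Sigma=\F_2^{2\kappa+1}$, and for $u=(u_0,\ldots,u_{2\kappa})\in\Sigma$ let
$$\varphi(u)=u_0+\sum_{j=1}^{\kappa}u_ju_{\kappa+j}.$$
Let $C\subseteq\F_2^m$ be a $d$-wise uniform linear code of dimension $K\leq\epsilon^2m$, where $d\geq 20q$. We view a word $x$ of length $n=mt$ as $m$ {\em blocks} $x_i=(x_{i,1},\ldots,x_{i,t})$. The {\em value} of a block is $g(x_i)=\varphi(x_{i,1}+\cdots+x_{i,t})$, and we write $g(x)=(g(x_1),\ldots,g(x_m))$. The {\em block property} is
$$L=\{x\in\Sigma^n:g(x)\in C\}.$$
We associate with it the distance $\delta=(\frac12-\epsilon)/t$ and the error term $\zeta=e^{-\epsilon^2m}$.
\end{definition}

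For $\kappa=0$ the value of a block is its parity, so $L$ is a linear subspace of $\F_2^n$. With the codes of Lemma \ref{lem:codes} we have $d=\Omega(n)$, and $L$ has circuits of polynomial size.

\begin{theorem}\label{thm:lower}
Every block property satisfies
$$\frac12-\epsilon\;\leq\; s_q(L,\delta,2^K)\;\leq\; s_q(L,\delta)\;\leq\;\frac12+\zeta,$$
and for every $\ell\geq 1$,
$$s_q(L,\delta,\ell)\leq\frac12-\frac1{4q-6}+\frac{50q\ln(5\ell)}{d}+\zeta .$$
\end{theorem}

Let us sketch the reason for the last inequality. Suppose that a verifier picks a test that is not inspective with probability $\nu$. We can reach distance $\delta$ by changing every position with probability $1/2t$. A test that is not inspective reads at most $t-1$ positions of the word, and so sees a change with probability at most $\frac12-\frac1{2t}$. If the other tests reject with probability at most $\frac12$, then the soundness is at most about $\frac12-\frac{\nu}{2t}$. On the other hand, if a false proof can pass nearly all inspective tests, then the soundness is at most about $\nu$. No value of $\nu$ makes both bounds close to $\frac12$.

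We begin with the basic facts about $L$.

\begin{observation}\label{obs:basic}
The following hold for a block property.
\begin{enumerate}
\item\label{it:half} Given a block and one of its positions, exactly half of the symbols that can be written in this position change the value of the block.
\item\label{it:dist} $\dist(x,L)=\dist(g(x),C)/t$ for every $x$.
\item\label{it:unif} For a uniformly random $c\in L$, every $d$ blocks of $c$ are uniform and independent. In particular, every word agrees on any $d$ given positions with some word of $L$.
\item\label{it:far} If $x$ is a random word for which $g(x)$ is uniform in $\F_2^m$, then $x$ is $\delta$-far from $L$ with probability at least $1-\zeta$.
\end{enumerate}
\end{observation}

\begin{proof}
The function $\varphi$ is balanced because of the term $u_0$, which gives Item \ref{it:half}. So one change is necessary and sufficient to alter the value of a block, which gives Item \ref{it:dist}. A uniform $c\in L$ is obtained by choosing a uniform codeword of $C$, and then independently choosing each block uniformly among those with the prescribed value. Item \ref{it:unif} follows since $C$ is $d$-wise uniform and $g$ is balanced. Finally, by Lemma \ref{lem:hoeffding} and a union bound, a uniform word of $\F_2^m$ is at distance less than $\frac12-\epsilon$ from $C$ with probability at most $2^Ke^{-2\epsilon^2m}\leq\zeta$. Together with Item \ref{it:dist} this gives Item \ref{it:far}.
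\end{proof}

The long verifier is the usual one based on the Hadamard code (see \cite{BHLM} for $t=1$).

\begin{lemma}\label{lem:long}
$s_q(L,\delta,2^K)\geq\frac12-\epsilon$.
\end{lemma}

\begin{proof}
Write $C=\{(\langle y,G_i\rangle)_{i\in[m]}:y\in\F_2^K\}$, where $G_i\in\F_2^K$. The proof is a table $\pi:\F_2^K\to\F_2$. The verifier picks $i\in[m]$ and $z\in\F_2^K$ uniformly, and accepts if $g(x_i)=\pi(z)+\pi(z+G_i)$. This takes at most $t+2=q$ queries. If $g(x)$ is the codeword of $y$, then $\pi(z)=\langle y,z\rangle$ is always accepted.

For an arbitrary $\pi$ let $P=(-1)^\pi$. By the convolution formula and Parseval's identity, the acceptance probability is
$$\frac12+\frac12\sum_y\widehat P(y)^2\,\E_i\left[(-1)^{g(x_i)+\langle y,G_i\rangle}\right]\leq 1-\dist(g(x),C).$$
The lemma follows from Item \ref{it:dist} of Observation \ref{obs:basic}.
\end{proof}

We now fix a $q$-query verifier for $L$, along with an honest proof $\pi(c)$ for every $c\in L$, and describe the first attack.

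\begin{definition}[noise experiment]\label{def:noise}
Choose $c\in L$ uniformly, and obtain $x$ by treating the blocks of $c$ independently as follows. With probability $\frac12$ leave the block as it is. Otherwise, choose a uniform position in it, and write there a symbol that is uniform among those that change the value of the block. The verifier is then given $(x,\pi(c))$.
\end{definition}

In this experiment $g(x)$ is uniform in $\F_2^m$. The set of changed positions is independent of $c$, and it contains any given position with probability $1/2t$.

\begin{lemma}\label{lem:noise}
In the noise experiment, a test in the support of the verifier rejects with probability at most $|I|/2t$, and also with probability at most $\frac12$.
\end{lemma}

\begin{proof}
The test accepts $(c,\pi(c))$, so it can reject only if a position of $I$ was changed. This gives the first bound. If $|J|\geq 2$ then $|I|\leq t$, and the second bound follows from the first.

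Suppose now that $|J|\leq 1$. Let $M$ be the transition matrix, on the set $\Sigma^t$ of blocks, of choosing a position and rewriting it so as to change the value. Its entry for two blocks that differ in exactly one position and have different values is $2/(t|\Sigma|)$, and its other entries are zero. So $M$ is symmetric and stochastic, and hence $(\mathrm{Id}+M)/2$ is positive semidefinite.

Consider only the blocks that meet $I$, of which there are at most $q\leq d$. On these blocks $c$ is uniform, and $x$ is obtained from $c$ by a tensor power of $(\mathrm{Id}+M)/2$. This power is symmetric, positive semidefinite, and fixes the constant functions. Let $R$ be any set of contents for these blocks, and let $\rho$ be its density. Writing the indicator of $R$ as $\rho$ plus a function of mean zero, we get $\Pr[c\in R,\ x\in R]\geq\rho^2$. As $x$ is also uniform on these blocks,
$$\Pr[c\notin R,\ x\in R]\leq\rho-\rho^2\leq\frac14.$$

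For $\beta\in\{0,1\}^J$, let $R_\beta$ be the set of contents that the test rejects when the proof answers $\beta$. If the test rejects, then $\beta=\pi(c)_J$ satisfies $c\notin R_\beta$ and $x\in R_\beta$. There are at most two possible values of $\beta$, so this has probability at most $\frac12$.
\end{proof}

The second attack rests on the following lemma. A {\em $2$-clause} is a disjunction of two literals, which may be equal.

\begin{lemma}[region growing]\label{lem:2sat}
Let $\Phi$ be a collection of $2$-clauses over $\ell$ variables, with non-negative weights whose total is at most $4$. Let $0<\eta\leq 1$ and $R=\lceil(10/\eta)\ln(5\ell)\rceil$. If every sub-collection of at most $4R$ clauses is satisfiable, then there is an assignment for which the violated clauses have total weight at most $\eta$.
\end{lemma}

\begin{proof}
We assign the variables in stages. At the start of a stage, call a clause {\em live} if none of its variables is assigned. Each live clause $a\vee b$ gives two arcs, $\neg a\to b$ and $\neg b\to a$. For a literal $y$, let $B_r(y)$ be the set of literals that are reachable from $y$ by at most $r$ arcs.

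Pick an unassigned variable $v$. If $B_R(v)$ contains a literal and its negation, then at most $2R$ clauses force $v$ to be false. If $B_R(\neg v)$ does, then at most $2R$ clauses force $v$ to be true. By the assumption these cannot both happen, so we can fix $y\in\{v,\neg v\}$ for which $B_R(y)$ has no complementary literals. Write $B_r=B_r(y)$, and let $w_r$ be the weight of the live clauses that contain the negation of a literal of $B_r$. Set also $B_{-1}=\emptyset$ and $w_{-1}=0$. By Calculation \ref{calc:growth} there is $0\leq r\leq R$ for which
\begin{equation}\label{eq:stop}
w_r-w_{r-1}\leq\frac{\eta}{5}\left(w_{r-1}+\frac1\ell\right).
\end{equation}
We make all literals of $B_r$ true, and this ends the stage.

Consider a clause that ceases to be live in this stage. If it contains a literal of $B_r$ then it is satisfied. If it contains the negation of a literal of $B_{r-1}$, then its other literal is in $B_r$, and again it is satisfied. The remaining such clauses are counted in $w_r$ but not in $w_{r-1}$, so their weight is bounded by (\ref{eq:stop}).

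Every clause ceases to be live in exactly one stage, and those counted in $w_{r-1}$ do so in the current one. Hence the values $w_{r-1}$ of all stages sum to at most $4$. There are at most $\ell$ stages, so the final assignment violates a weight of at most $\frac{\eta}{5}(4+1)=\eta$.
\end{proof}

\begin{lemma}\label{lem:false}
Suppose that the verifier has length $\ell$, and let $\eta=50q\ln(5\ell)/d$. For every word $x\in\Sigma^n$ there is a proof $\pi$ such that, with probability at least $1-\eta$, the chosen test either is not inspective or accepts $(x,\pi)$.
\end{lemma}

\begin{proof}
We may assume that $\eta\leq 1$. A test in the support with $J=\emptyset$ accepts $x$, because $x$ agrees on $I$ with a word of $L$. For every test in the support with $1\leq|J|\leq 2$, and every $\beta\in\{0,1\}^J$ such that it rejects $(x_I,\beta)$, form the $2$-clause stating that $\pi_J\neq\beta$. Its weight is the probability of the test. The total weight is at most $4$, and the weight violated by a proof $\pi$ is the probability of choosing an inspective test that rejects $(x,\pi)$.

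The parameter of Lemma \ref{lem:2sat} is $R=\lceil d/5q\rceil\leq d/4q$, where we used $d\geq 20q$. Any $4R$ clauses come from tests that together read at most $4Rq\leq d$ positions of $x$. By Item \ref{it:unif} of Observation \ref{obs:basic}, some $c\in L$ agrees with $x$ on these positions. These tests then accept $(x,\pi(c))$, so $\pi(c)$ satisfies the $4R$ clauses. Lemma \ref{lem:2sat} now provides $\pi$.
\end{proof}

We combine the two attacks in a form that will serve the next section as well.

\begin{lemma}\label{lem:combine}
Suppose that the verifier has length $\ell$ and soundness $s$ at distance $\delta$. Let $\lambda>0$ be such that, in the noise experiment, every test in the support that is not inspective rejects with probability at most $\frac12-\lambda$. Then $s\leq\frac12+\zeta$, and
$$s\leq\frac1{2(1+\lambda)}+\frac{50q\ln(5\ell)}{d}+\zeta.$$
\end{lemma}

\begin{proof}
Let $\nu$ be the probability of choosing a test that is not inspective. By Lemma \ref{lem:noise} and the assumption, the verifier rejects in the noise experiment with probability at most $\frac12-\lambda\nu$. By Item \ref{it:far} of Observation \ref{obs:basic}, it rejects there with probability at least $(1-\zeta)s\geq s-\zeta$. Thus
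$$s\leq\frac12-\lambda\nu+\zeta,$$
which gives the first claim. Applying Lemma \ref{lem:false} to a $\delta$-far word gives $s\leq\nu+\eta$. Adding $\lambda$ times this inequality to the previous one, we get $(1+\lambda)s\leq\frac12+\lambda\eta+\zeta$, and the second claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
The lower bound on the soundness is Lemma \ref{lem:long}. A test that is not inspective has $|I|\leq q-3=t-1$, so by Lemma \ref{lem:noise} every verifier satisfies the assumption of Lemma \ref{lem:combine} with $\lambda=1/2t$. For this value,
$$\frac1{2(1+\lambda)}=\frac{t}{2t+1}=\frac12-\frac1{4q-6}. \qedhere$$
\end{proof}

\section{A larger deficiency over a larger alphabet}\label{sec:alphabet}

So far we charged a test only for the changes that it does not read. Here we show that when $\kappa$ is large, a test that reads few proof bits also fails to notice some of the changes that it does read. This leads to the following.

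\begin{theorem}\label{thm:alphabet}
Let $L$ be a block property with $t\geq 2^8$ and $\kappa=\lceil\log t\rceil+1$, so that $|\Sigma|\leq 32t^2$. For every $\ell\geq 1$,
$$s_q(L,\delta,\ell)\leq\frac12-\frac{\log t}{24t}+\frac{50q\ln(5\ell)}{d}+\zeta.$$
\end{theorem}

Let $F=(-1)^\varphi$. The only additional fact that we need about $\varphi$ is that $|\widehat F(a)|\leq 2^{-\kappa}$ for all $a\in\Sigma$. Indeed, the average that defines $\widehat F(a)$ factors into an average over $u_0$, which is $0$ or $1$, and $\kappa$ averages over the pairs $(u_j,u_{\kappa+j})$, each of which is $\pm\frac12$.

As before, we fix a verifier and its honest proofs.

\begin{lemma}\label{lem:overlook}
Consider a test in the support with $|I|\leq t-1$ and $|J|=b$, and a position $p\in I$. In the noise experiment, conditioned on $p$ being the only changed position of $I$, the test accepts with probability at least $2^{-b}-2^{b/2-\kappa}$.
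\end{lemma}

\begin{proof}
The conditioning does not affect the distribution of $c$. Let $u=c_p$, let $v=c_{I\setminus\{p\}}$, and let $h$ be the sum of the symbols of $c$ in the block of $p$, other than $u$. Since $|I|\leq t-1$, this block has a position outside $I$. By Item \ref{it:unif} of Observation \ref{obs:basic}, it follows that $u$, $v$ and $h$ are uniform and independent.

For $\beta\in\{0,1\}^J$, let $A(v,\beta)\subseteq\Sigma$ be the set of symbols at $p$ that the test accepts, when the rest of $I$ holds $v$ and the proof answers $\beta$. Let $A=A(v,\pi(c)_J)$, and note that $u\in A$. For a set $B\subseteq\Sigma$ write
$$\rho(B)=\frac{|B|}{|\Sigma|},\qquad \theta_B(h)=\E_{u'\in\Sigma}\left[1_B(u')F(u'+h)\right].$$

Given $c$, the new symbol at $p$ is uniform among the $u'$ for which $F(u'+h)=-F(u+h)$. Its density with respect to the uniform distribution on $\Sigma$ is therefore $1-F(u+h)F(u'+h)$. So, given $c$, the test accepts with probability
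$$\rho(A)-F(u+h)\,\theta_A(h)\;\geq\;\rho(A)-|\theta_A(h)|.$$
The set $A$ may depend on all of $c$, but for a given $v$ it is one of $2^b$ sets. We use this to bound the expectation of both terms.

For the first term, we use that $u\in A$ and that $u$ is uniform and independent of $v$:
$$\E\left[\frac1{\rho(A)}\right]\leq\E_v\sum_{\beta:\,A(v,\beta)\neq\emptyset}\frac{\Pr_u[u\in A(v,\beta)]}{\rho(A(v,\beta))}\leq 2^b.$$
By Jensen's inequality, $\E[\rho(A)]\geq 2^{-b}$.

For the second term, the convolution formula and Parseval's identity give, for every fixed $B$,
$$\E_h\left[\theta_B(h)^2\right]=\sum_a\widehat{1_B}(a)^2\widehat F(a)^2\leq 2^{-2\kappa}.$$
Since $h$ is uniform and independent of $v$,
$$\E\left[\theta_A(h)^2\right]\leq\E_v\sum_\beta\E_h\left[\theta_{A(v,\beta)}(h)^2\right]\leq 2^{b-2\kappa},$$
and so $\E|\theta_A(h)|\leq 2^{b/2-\kappa}$.
\end{proof}

\begin{lemma}\label{lem:biglambda}
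Under the assumptions of Theorem \ref{thm:alphabet}, a test in the support that is not inspective rejects in the noise experiment with probability at most $\frac12-\frac{\log t}{8t}$.
\end{lemma}

\begin{proof}
Let $b=|J|\geq 3$, so that $|I|\leq t+2-b\leq t-1$. If $b\geq\frac12\log t$, then $b-2\geq\frac14\log t$ because $t\geq 2^8$, and the claim follows from the first bound of Lemma \ref{lem:noise}.

Suppose that $b<\frac12\log t$, and set $\gamma=1/(2\sqrt t)$. By Calculation \ref{calc:small}, the bound of Lemma \ref{lem:overlook} is at least $\gamma$. Let $X$ be the number of changed positions in $I$. The test accepts if $X=0$, and it rejects with probability at most $1-\gamma$ conditioned on $X=1$. As $1\leq 2(1-\gamma)$, its rejection probability is at most
$$(1-\gamma)\Pr[X=1]+\Pr[X\geq 2]\leq(1-\gamma)\E[X]\leq\frac{1-\gamma}{2}.$$
By Calculation \ref{calc:small} again, $\gamma/2\geq\frac{\log t}{8t}$.
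\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alphabet}]
By Lemma \ref{lem:biglambda} we can apply Lemma \ref{lem:combine} with $\lambda=\frac{\log t}{8t}$. Since $\lambda\leq\frac12$, we have $\frac1{2(1+\lambda)}\leq\frac12-\frac{\lambda}{3}$.
\end{proof}

\section{A conversion of a long verifier to a short verifier}\label{sec:upper}

We now show that the deficiency found in the previous section is the largest possible, up to a constant factor. Symbols of $\Sigma$ are written as distinct strings of $k=\lceil\log|\Sigma|\rceil$ bits.

\begin{theorem}\label{thm:upper}
There is an absolute constant $c_0$ for which the following holds. Let $L\subseteq\Sigma^n$ be decided by a Boolean circuit of size $S\geq n$, let $1\leq q'\leq q\leq n$, and let $0<\epsilon\leq\frac12$. Suppose that $L$ has a $q$-query verifier, of any length, with soundness $s$ at distance $\delta$. Then $L$ has a verifier with at most $q'+c_0\log(1/\epsilon)$ queries, soundness at least $sq'/q-3\epsilon$ at distance $\delta$, and length $O(S\polylog S)$. The hidden coefficient depends only on $q$, $|\Sigma|$ and $\epsilon$.
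\end{theorem}

The new proof commits to some $c\in L$, and the new verifier compares $x$ to $c$ on a set of positions that is likely to contain a difference. The first lemma extracts such sets from the long verifier.

\begin{lemma}\label{lem:sets}
Under the assumptions of Theorem \ref{thm:upper}, there are $N=\lceil n/\epsilon^2\rceil$ sets $Q_1,\ldots,Q_N\subseteq[n]$ of size $q'$ such that, for every $\delta$-far $x$ and every $c\in L$, at least an $sq'/q-\epsilon$ fraction of the indexes $r\in[N]$ satisfy $x_{Q_r}\neq c_{Q_r}$.
\end{lemma}

\begin{proof}
Draw a test of the given verifier, enlarge its set $I$ to size exactly $q$, and let $Q$ be a uniform subset of $I$ of size $q'$. The test accepts $(c,\pi(c))$, and it rejects $(x,\pi(c))$ with probability at least $s$. So $x_I\neq c_I$ with probability at least $s$, and $x_Q\neq c_Q$ with probability at least $sq'/q$.

Now draw $N$ independent copies of $Q$. For a fixed $T\subseteq[n]$, by Lemma \ref{lem:hoeffding}, the fraction of copies that meet $T$ falls below $\Pr[Q\cap T\neq\emptyset]-\epsilon$ with probability at most $e^{-2n}<2^{-n}$. Hence there is an outcome in which this happens for no $T$. Taking for $T$ the set where $x$ and $c$ differ proves the lemma.
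\end{proof}

We next define the commitment. Fix a $D$-regular bipartite multigraph with $N$ vertices on each side, whose normalized second singular value is at most $\sqrt\epsilon/16$. A power of a constant-degree expander gives such a graph, with $D$ depending only on $\epsilon$ (see \cite{HLW}). The left vertices are the indexes $r\in[N]$.

\begin{definition}[commitment]
Let $c\in\Sigma^n$ and $\Lambda=Dq'k$. For a right vertex $w$, let $c^w\in\F_2^\Lambda$ consist of $D$ {\em slots}, one for each edge at $w$, where the slot of an edge $(r,w)$ holds $c_{Q_r}$. The {\em commitment} $\Enc(c)$ is the collection of the $N$ tables $z\mapsto\langle z,c^w\rangle$, where $z\in\F_2^\Lambda$.

Let $W=(W_w)_w$ be any collection of $N$ such tables, not necessarily linear. A {\em comparison} of $x$ with $W$ at $r$ picks a uniform edge $(r,w)$ at $r$, a uniform $z\in\F_2^\Lambda$ and a uniform $a\in\F_2^{q'k}$. It accepts if
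$$W_w(z)+W_w(z+\bar a)=\langle a,x_{Q_r}\rangle,$$
where $\bar a\in\F_2^\Lambda$ holds $a$ in the slot of the chosen edge and is zero elsewhere.
\end{definition}

\begin{lemma}\label{lem:compare}
Suppose that $\dist(W,\Enc(c))\leq\frac1{16}$. Then all but an $\epsilon$ fraction of the indexes $r$ have the following feature: if $x_{Q_r}\neq c_{Q_r}$, then a comparison at $r$ rejects with probability at least $\frac14$.
\end{lemma}

\begin{proof}
Let $e_w\in[0,1]$ be the fraction of entries in which $W_w$ differs from the corresponding table of $\Enc(c)$, and let $e\leq\frac1{16}$ be the average of these numbers. Let $\bar e_r$ be the average of $e_w$ over the edges $(r,w)$ at $r$. By the bound on the second singular value, $\E_r[(\bar e_r-e)^2]\leq\epsilon/256$. By Chebyshev's inequality, $\bar e_r\leq\frac18$ for all but an $\epsilon$ fraction of the indexes.

Fix such an $r$. Each of $z$ and $z+\bar a$ is uniform, so with probability at least $1-2\bar e_r\geq\frac34$ both entries that are read agree with $\Enc(c)$. In that case their sum is $\langle a,c_{Q_r}\rangle$. If $x_{Q_r}\neq c_{Q_r}$, then this value differs from $\langle a,x_{Q_r}\rangle$ with probability $\frac12$. So the comparison rejects with probability at least $\frac12-\frac14$.
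\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $L^*$ be the set of pairs $(c,\Enc(c))$ with $c\in L$, written in binary. Since $\Lambda$ is a constant and $N=O(n)$, it is decided by a circuit of size $O(S)$. The new proof is a triple $(y,W,\pi^*)$, where $(y,W)$ is meant to be in $L^*$, and $\pi^*$ is a proof for the verifier that Theorem \ref{thm:dinur} provides for $L^*$. Its length is $O(S\polylog S)$.

Let $h=\lceil\log(1/\epsilon)/\log(4/3)\rceil$. The new verifier does the following, and accepts if nothing rejects.
\begin{enumerate}
\item It runs the verifier for $L^*$ on $(y,W)$ and $\pi^*$, $h$ times independently.
\item It picks a uniform $r\in[N]$, reads $x_{Q_r}$, and performs $h$ independent comparisons at $r$.
\end{enumerate}
All queries are determined by the random choices, and their number is at most $q'+(q_0+2)h$. If $x\in L$, then taking $(y,W)=(x,\Enc(x))$ with an honest $\pi^*$ makes the verifier always accept.

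Now let $x$ be $\delta$-far from $L$. Suppose first that $\dist(W,\Enc(c))>\frac1{16}$ for all $c\in L$. The length $N2^\Lambda$ of $W$ is at least the length $nk$ of $y$, so $(y,W)$ is $\frac1{32}$-far from $L^*$. The first step then rejects with probability at least $1-2^{-h}\geq 1-\epsilon$.

Otherwise, fix $c\in L$ with $\dist(W,\Enc(c))\leq\frac1{16}$. By Lemmas \ref{lem:sets} and \ref{lem:compare}, for at least an $sq'/q-2\epsilon$ fraction of the indexes $r$, a comparison at $r$ rejects with probability at least $\frac14$. For each such $r$, all $h$ comparisons accept with probability at most $(3/4)^h\leq\epsilon$. So the second step rejects with probability at least $sq'/q-3\epsilon$.
\end{proof}

\section{Implications of our results}\label{sec:implications}

The first corollary states the lower bound in terms of length. Its last item shows that the properties involved are easy for verifiers with slightly more queries.

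\begin{corollary}\label{cor:length}
For every $q\geq 3$ there are $\delta,\beta>0$ and, for infinitely many $n$, an explicit linear property $L\subseteq\{0,1\}^n$, such that the following hold for soundness $\frac12-\frac1{8q}$ at distance $\delta$.
\begin{enumerate}
\item It is achieved with $q$ queries and length at most $2^n$.
\item Every $q$-query verifier that achieves it has length at least $2^{\beta n}$.
\item It is achieved with $q+O(\log q)$ queries and length polynomial in $n$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take the block property with $\kappa=0$, $\epsilon=1/16q$ and a code from Lemma \ref{lem:codes}, for large enough $m$. By Lemma \ref{lem:long}, soundness $\frac12-\frac1{16q}$ is achieved with $q$ queries and length $2^K\leq 2^n$. Applying Theorem \ref{thm:upper} to this verifier, with $q'=q$ and error parameter $1/48q$, gives the third item.

By Theorem \ref{thm:lower}, a $q$-query verifier of length $\ell$ with soundness $\frac12-\frac1{8q}$ satisfies
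$$\frac{50q\ln(5\ell)}{d}\geq\frac1{4q-6}-\frac1{8q}-\zeta\geq\frac1{8q}-\zeta.$$
Since $d=\Omega(n)$ and $\zeta=o(1)$, this gives the second item.
\end{proof}

The second corollary determines the worst-case price of a short proof.

\begin{corollary}\label{cor:tight}
There are absolute constants $c_1,c_2>0$ such that the following hold for every $q\geq 3$.
\begin{enumerate}
\item There are an alphabet of size $O(q^2)$, constants $\delta,\beta>0$ and, for infinitely many $n$, an explicit property with polynomial-size circuits, whose $q$-query deficiency at distance $\delta$ and length $2^{\beta n}$ is at least $c_1\log q/q$.
\item For every fixed alphabet $\Sigma$, every property $L\subseteq\Sigma^n$ with a circuit of size $S\geq n\geq q$, and every $\delta$, the $q$-query deficiency at some length $O(S\polylog S)$ is at most $c_2\log q/q$.
\end{enumerate}
\end{corollary}

\begin{proof}
For the first item, suppose that $t=q-2\geq 2^8$. Take the property of Theorem \ref{thm:alphabet} with $\epsilon=\frac{\log t}{96t}$ and a code from Lemma \ref{lem:codes}. For a small enough $\beta$ and large enough $n$, the last two terms in that theorem sum to at most $\epsilon$ when $\ell\leq 2^{\beta n}$. Together with Lemma \ref{lem:long}, this gives a deficiency of at least $\frac{\log t}{24t}-2\epsilon=\frac{\log t}{48t}$. For the finitely many smaller values of $q$, the property in the proof of Corollary \ref{cor:length} has a deficiency of at least $1/16q$, and we choose $c_1$ accordingly.

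For the second item, let $q'=q-\lceil c_0\log q\rceil$. If $q'<1$, then the claim is trivial for a large enough $c_2$. Otherwise, apply Theorem \ref{thm:upper} with $\epsilon=1/q$ to a verifier with soundness at least $s_q(L,\delta)-1/q$. The resulting verifier makes at most $q$ queries, and its soundness is at least $s_q(L,\delta)-(\lceil c_0\log q\rceil+4)/q$.
\end{proof}

\appendix

\section{Calculations}\label{app:calc}

We collect here the numerical estimates used in Lemmas \ref{lem:2sat} and \ref{lem:biglambda}.

\begin{calculation}\label{calc:growth}
Let $0<\eta\leq 1$, $R=\lceil(10/\eta)\ln(5\ell)\rceil$, and $0=w_{-1}\leq w_0\leq\cdots\leq w_R\leq 4$. If (\ref{eq:stop}) fails for all $0\leq r\leq R$, then $w_r+1/\ell>(1+\eta/5)(w_{r-1}+1/\ell)$ for all these $r$. Using $\ln(1+\eta/5)\geq\eta/10$ we get the contradiction
$$5\geq w_R+\frac1\ell>\frac1\ell\left(1+\frac\eta5\right)^{R+1}\geq\frac1\ell\,e^{\eta R/10}\geq 5.$$
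\end{calculation}

\begin{calculation}\label{calc:small}
Let $t\geq 2^8$, $\kappa\geq\log t+1$, $b<\frac12\log t$ and $\gamma=1/(2\sqrt t)$. Then
$$2^{-b}-2^{b/2-\kappa}\geq t^{-1/2}-\frac12t^{-3/4}\geq\gamma.$$
Also, since $\log t\leq 2\sqrt t$,
$$\frac\gamma2=\frac{2\sqrt t}{8t}\geq\frac{\log t}{8t}.$$
\end{calculation}

\end{document}
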